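\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\gen}[1]{\left\langle #1 \right\rangle}
\newcommand{\nl}{\bar{\ell}}

\title{Shelling contractible two-dimensional complexes is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shellability is known to be NP-complete for two-dimensional simplicial complexes, and for contractible complexes of dimension at least three. We settle the remaining case by showing that it is NP-complete for contractible two-dimensional complexes, even for those that are collapsible and constructible.

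A second reduction shows that nonevasiveness is NP-complete in dimension two, which answers a question of Adamaszek. Together the two reductions show that $k$-decomposability of collapsible two-dimensional complexes is NP-complete for every $k\ge 0$. Finally, we prove that extendable shellability is coNP-complete in every dimension $d\ge 2$, even for shellable complexes.
\end{abstract}

\maketitle

\section{Introduction}

Collapses, shellings and vertex decompositions are the standard combinatorial certificates that a simplicial complex is contractible. In dimension two, a greedy algorithm finds a collapse whenever one exists (see \cite{MF}). This paper determines the complexity of finding the other certificates.

Answering a question of Danaraj and Klee \cite{DK}, Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW} proved that shellability of pure $d$-dimensional complexes is NP-complete for every $d\ge2$. They obtained the same result for contractible complexes when $d\ge 3$, which leaves open the contractible complexes of dimension two.

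There is a reason for this gap. By a theorem of Hachimori \cite[Theorem 8]{Ha08}, the second barycentric subdivision of a two-dimensional complex $\Delta$ is shellable if and only if the vertex links of $\Delta$ are connected and $\Delta$ can be made collapsible by removing $\tilde\chi(\Delta)$ triangles. The reduction in \cite{GPPTW} encodes a truth assignment in the choice of these triangles. A contractible complex has $\tilde\chi(\Delta)=0$, so there is nothing to choose, and Hachimori's criterion can be tested in polynomial time. We show that the problem is nevertheless hard if one may not subdivide.

\begin{theorem}[Theorem~\ref{main}]
It is NP-complete to decide whether a collapsible pure two-dimensional complex is shellable. The problem remains NP-hard for complexes that are also constructible.
\end{theorem}

Our second result concerns nonevasiveness, which goes back to the work of Kahn, Saks and Sturtevant \cite{KSS}. In 2010, Adamaszek \cite[Section 1.1]{Ad} pointed out that the complexity of recognizing it is open even in dimension two, and suggested that the problem is hard.

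\begin{theorem}[Theorem~\ref{thm:ne}]
It is NP-complete to decide whether a collapsible pure two-dimensional complex is nonevasive. The same holds for vertex decomposability.
\end{theorem}

In both reductions, the truth assignment is encoded in the order in which the parts of the complex appear. A homological obstruction prevents a literal and its negation from both appearing early. A connectivity obstruction forces some literal of each clause to appear early.

One may also ask whether \emph{every} attempt to shell a complex succeeds. A separate construction shows that this is hard as well.

\begin{theorem}[Theorem~\ref{thm:es}]
For every $d\ge2$, it is coNP-complete to decide whether a pure $d$-dimensional complex is extendably shellable. The problem remains coNP-hard for shellable complexes.
\end{theorem}

Section~\ref{sec:prelim} collects definitions and two elementary facts. Section~\ref{sec:constructions} builds the pieces that the first two reductions share. We treat shellability in Section~\ref{sec:main}, nonevasiveness and vertex decomposability in Section~\ref{sec:ne}, and extendable shellability in Section~\ref{sec:es}. Section~\ref{sec:questions} lists some problems that remain.

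\section{Preliminaries}\label{sec:prelim}

All complexes are finite and are given by their lists of facets. Homology has coefficients in $\mathbb{Z}/2$. We write $ab$ for an edge, $abc$ for a triangle, $(a_0,\dots,a_k)$ for a path, and $\gen{\sigma_1,\dots,\sigma_k}$ for the complex generated by the faces $\sigma_i$. An edge is \emph{free} if it lies in exactly one triangle. For collapsibility and other background, see \cite{Bj}. We will use the standard fact that a collapsible complex collapses onto each of its vertices.

Let $\Delta$ be pure of dimension $d$. A \emph{partial shelling} of $\Delta$ is a nonempty sequence of distinct facets in which each facet after the first meets the complex generated by its predecessors in a pure $(d-1)$-dimensional complex. It is a \emph{shelling} if it contains every facet. The complex $\Delta$ is \emph{shellable} if it has a shelling, and \emph{extendably shellable} if every partial shelling can be continued to a shelling.

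When $d=2$, a new triangle can be appended to a partial shelling that generates $\Gamma$ if and only if
\begin{itemize}
\item at least two of its edges lie in $\Gamma$, or
\item one of its edges lies in $\Gamma$ and the opposite vertex does not.
\end{itemize}
We say that an edge is \emph{created} by the first triangle of the sequence that contains it. A shellable two-dimensional complex $\Gamma$ has $H_1(\Gamma)=0$. It is also \emph{strongly connected}: any two triangles are joined by a chain of triangles in which consecutive members share an edge.

A pure $d$-dimensional complex is \emph{constructible} if it is a simplex, or the union of two constructible $d$-dimensional complexes whose intersection is constructible of dimension $d-1$. It is \emph{$k$-decomposable} if it is a simplex, or has a nonempty face $\sigma$ of dimension at most $k$ whose link is $k$-decomposable and whose deletion is $d$-dimensional and $k$-decomposable. Here the deletion consists of the faces that do not contain $\sigma$. The $0$-decomposable complexes are called \emph{vertex decomposable}. Every $k$-decomposable complex is shellable \cite{PB}, and every shellable complex is constructible. For pure one-dimensional complexes, all of these properties are equivalent to connectedness.

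A complex is \emph{nonevasive} if it is a single vertex, or has a vertex whose link and deletion are both nonevasive. The nonevasive graphs are the trees. Given an ordering of the vertices, the \emph{lower link} of $v$ is its link in the subcomplex induced on $v$ and the earlier vertices. Thus a two-dimensional complex is nonevasive if and only if it has a \emph{nonevasive order}, by which we mean an ordering in which the lower link of every vertex after the first is a nonempty tree. Each nonempty initial segment of such an order induces a contractible subcomplex.

\begin{definition}
Let $\Gamma$ be a complex, let $T\subseteq\Gamma$ be a tree with at least one edge, and let $v$ be a new vertex. To \emph{add $v$ over $T$} is to replace $\Gamma$ by $\Gamma\cup(v*T)$. We call this a \emph{tree step}.
\end{definition}

Order the edges of $T$ so that every initial segment is connected. Then the first new triangle is attached along one edge and each later one along two. So a tree step continues any shelling of $\Gamma$, and the resulting complex collapses onto $\Gamma$.

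\begin{proposition}\label{prop:fill}
Let $\Delta$ be a two-dimensional complex with $H_2(\Delta)=0$, and let $\Gamma$ be a subcomplex with $H_1(\Gamma)=0$. If $D\subseteq\Delta$ is a triangulated disk whose boundary lies in $\Gamma$, then $D\subseteq\Gamma$. In particular, every triangle in a shelling of $\Delta$ creates an edge.
\end{proposition}

\begin{proof}
The boundary of $D$ bounds a $2$-chain in $\Gamma$. Adding all triangles of $D$ to this chain gives a $2$-cycle of $\Delta$, which must be zero. So every triangle of $D$ lies in $\Gamma$. For the last statement, let $D$ be a triangle of the shelling and let $\Gamma$ be generated by its predecessors.
\end{proof}

The following relations are well known, and we include the short proofs.

\begin{proposition}\label{prop:relations}
Let $\Delta$ be a pure two-dimensional complex with $H_2(\Delta)=0$.
\begin{enumerate}
\item If $\Delta$ is obtained from an edge by tree steps, then it is vertex decomposable.
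\item If $\Delta$ is vertex decomposable, then it is nonevasive.
\item For $k\ge1$, the complex $\Delta$ is $k$-decomposable if and only if it is shellable.
\end{enumerate}
\end{proposition}

\begin{proof}
All three statements hold for a single triangle, and we induct on the number of triangles. For (1), remove the vertex added last. Its link is a tree with an edge, which is vertex decomposable.

For (2), let $v$ be the first vertex removed in a vertex decomposition. Its link is a connected graph. Its deletion is shellable and so has trivial $H_1$. Since $H_2(\Delta)=0$, the Mayer--Vietoris sequence shows that the link has trivial $H_1$, so it is a tree. The deletion is nonevasive by induction.

For (3), it suffices to show that a shellable $\Delta$ is $1$-decomposable. By Proposition~\ref{prop:fill}, the last triangle of a shelling is attached along one or two edges. Let $\sigma$ be its new vertex in the first case and its new edge in the second. The link of $\sigma$ is a simplex, and the deletion of $\sigma$ is generated by the earlier triangles.
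\end{proof}

\section{Intermediate Constructions}\label{sec:constructions}

We need complexes that can be built from prescribed starting edges, and that must be finished at a prescribed place. Small complexes with a forced ending are known. Hachimori \cite{Ha00} gave a shellable complex with a single free edge. Adamaszek \cite{Ad} gave nonevasive complexes in which only one vertex link is a tree, and Adiprasito, Benedetti and Lutz \cite{ABL} gave nonevasive complexes with only two free faces. Complexes with one free edge were used in hardness proofs in \cite{MF,Ta,GPPTW}, and Santamar\'ia-Galvis and Woodroofe \cite{SW} assembled such pieces by shelling them relative to trees. The version below allows any number of starting edges and serves both of our reductions.

\begin{definition}\label{def:gate}
Let $k\ge1$. Start with the star $\gen{oy_1,\dots,oy_k}$ and perform the following tree steps in order.
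\begin{center}
\begin{tabular}{ll}
add the vertex & over the path\\ \hline
$p$ & $(o,y_1)$\\
$z_i$, for $1\le i<k$ & $(y_i,o,y_{i+1})$\\
$w$ & $(p,y_1,z_1,y_2,\dots,z_{k-1},y_k)$\\
$q$ & $(o,y_k,w,p)$\\
$a$ & $(o,p,q)$\\
$b$ & $(a,o,q,p)$\\
$c$ & $(q,a,b,p)$\\
$u$ & $(p,c,q)$\\
$x$ & $(o,p,u,q,c)$
\end{tabular}
\end{center}
The result is the \emph{vertex gate} with \emph{output} $x$. It does not contain the edge $oc$. Attaching the triangle $oxc$ along its other two edges gives the \emph{edge gate} with \emph{output} $c$. In both gates we call $o$ the \emph{base}, $y_1,\dots,y_k$ the \emph{inputs}, and $w$ the \emph{hinge}. To \emph{build} a gate is to perform these steps.
\end{definition}

In either gate, the base, the inputs and the output induce a star centered at the base. The hinge is adjacent to the inputs, but not to the base or the output.

\begin{example}\label{ex:one}
The vertex gate with a single input $y$ has ten vertices and the nineteen triangles
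\begin{gather*}
oyp,\ pyw,\ oyq,\ ywq,\ wpq,\ opa,\ pqa,\ aob,\ oqb,\ qpb,\\
qac,\ abc,\ bpc,\ pcu,\ cqu,\ opx,\ pux,\ uqx,\ qcx.
\end{gather*}
The first two can also be obtained by adding $p$ over the path $(o,y,w)$. So a gate with one input can be built either from the edge $oy$ or from the path $(o,y,w)$.
\end{example}

\begin{proposition}\label{prop:gate}
Both gates are shellable and collapsible. The only free edge of the edge gate is $oc$. In the vertex gate, the link of every vertex other than $x$ contains a cycle.
\end{proposition}

\begin{proof}
Instead of starting with the whole star, we may start with $oy_1$ and, for each $i<k$, add $z_i$ over $(y_i,o)$ and then $y_{i+1}$ over $(z_i,o)$. Thus the vertex gate is obtained from an edge by tree steps, and the first statement follows.

Each edge $oy_i$ occurs in two paths of the table, so it is not free. When a vertex is added over a path, all of its new edges lie in two new triangles, except for the two edges to the ends of the path. Row by row, these exceptions are
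\begin{gather*}
po,\ py_1;\quad z_iy_i,\ z_iy_{i+1};\quad wp,\ wy_k;\quad qo,\ qp;\quad ao,\ aq;\\
ba,\ bp;\quad cq,\ cp;\quad up,\ uq;\quad xo,\ xc.
\end{gather*}
Each of them other than $xo$ and $xc$ occurs in the path of a later row. So the free edges of the vertex gate are $xo$ and $xc$, and the only free edge of the edge gate is $oc$.

Finally, if the link of a vertex in a pure two-dimensional complex is a forest, then it has at least two leaves, and the vertex lies on at least two free edges. In the vertex gate only $x$ does so.
\end{proof}

\begin{proposition}\label{prop:force}
Let $\Delta$ be a pure two-dimensional complex with $H_2(\Delta)=0$.
\begin{enumerate}
\item If $\Delta$ contains an edge gate, then in every shelling of $\Delta$ the edge from the base to the output is created by the last triangle of the gate.
\item If $\Delta$ contains a vertex gate, then in every nonevasive order of $\Delta$ the output is the last vertex of the gate.
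\end{enumerate}
\end{proposition}

\begin{proof}
The last triangle of an edge gate creates an edge, by Proposition~\ref{prop:fill}. This edge lies in no other triangle of the gate, so it is $oc$. The lower link of the last vertex of a vertex gate is a tree, and it contains the link of that vertex in the gate. So that vertex is $x$.
\end{proof}

We now fix a 3-CNF formula $\varphi$ with $n$ variables and clauses $C_1,\dots,C_M$, regarded as nonempty sets of literals. We assume that every variable occurs and that no clause contains both a literal $\ell$ and its negation $\nl$. We also assume that \emph{every clause is listed twice}. Deciding satisfiability is still NP-complete under these assumptions.

In the constructions that follow, every vertex of a gate that is not given a name belongs to that gate alone.

\begin{definition}\label{def:frame}
Take vertices $o$, $r$ and $m$, a vertex $f_j$ for each $1\le j\le M$, a vertex $v_i$ for each $1\le i\le n$, and vertices $\alpha_\ell$ and $t_\ell$ for each of the $2n$ literals. The \emph{frame} of $\varphi$ is the union of
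\begin{itemize}
\item a gate $R$ with base $o$, inputs $f_1,\dots,f_M$ and output $m$;
\item for each literal $\ell$ of the $i$th variable, a gate $L_\ell$ with base $o$, input $\alpha_\ell$, hinge $v_i$ and output $t_\ell$;
\item for each literal $\ell$ of the $i$th variable, the triangles $or\alpha_\ell$, $om\alpha_\ell$ and $v_im\alpha_\ell$.
\end{itemize}
We call it the \emph{edge frame} if all its gates are edge gates, and the \emph{vertex frame} if they are all vertex gates.
\end{definition}

The gate $R$ plays the role of the conjunction gadget of \cite{GPPTW}, which releases the variables once all the clauses have been dealt with. Part (2) of the next proposition is what holds the variables back until then.

\begin{proposition}\label{prop:frame}
Let $\Phi$ be either frame.
\begin{enumerate}
\item The complex $\Phi$ is shellable and collapses onto the star $\gen{of_1,\dots,of_M}$.
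\item Let $\Delta\supseteq\Phi$ be two-dimensional with $H_2(\Delta)=0$, and let $\Gamma\subseteq\Delta$ be a subcomplex with $H_1(\Gamma)=0$ and $om\notin\Gamma$. Then there is a truth assignment under which every literal $\ell$ with $L_\ell\subseteq\Gamma$ is true.
\end{enumerate}
\end{proposition}

\begin{proof}
The gate $R$ is shellable and collapses onto the star. For each variable, with literals $\ell$ and $\nl$, add $\alpha_\ell$ over $(o,m)$, then $v_i$ over $(m,\alpha_\ell)$, and then $\alpha_{\nl}$ over $(o,m,v_i)$. Next add $r$ over the star formed by all $2n$ edges $o\alpha_\ell$. Finally, build each $L_\ell$ from the path $(o,\alpha_\ell,v_i)$ as in Example~\ref{ex:one}. Each of these steps continues the shelling and can be undone by collapses. This proves (1).

For (2), the triangles $om\alpha_\ell$, $v_im\alpha_\ell$, $v_im\alpha_{\nl}$ and $om\alpha_{\nl}$ form a disk that contains $om$. Its boundary is the union of the paths $(o,\alpha_\ell,v_i)\subseteq L_\ell$ and $(o,\alpha_{\nl},v_i)\subseteq L_{\nl}$. By Proposition~\ref{prop:fill}, the complex $\Gamma$ cannot contain both $L_\ell$ and $L_{\nl}$.
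\end{proof}

\section{Main Theorem}\label{sec:main}

It remains to attach the clauses to the frame.

\begin{definition}
The complex $\Delta_\varphi$ is obtained from the edge frame by adding, for each $1\le j\le M$,
\begin{itemize}
\item a new vertex $e_j$ and an edge gate $Y_j$ with base $o$, input $e_j$ and output $f_j$;
\item the triangles $oe_jt_\ell$ for $\ell\in C_j$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
The complex $\Delta_\varphi$ is collapsible and constructible, and it is shellable if and only if $\varphi$ is satisfiable. Consequently, shellability of collapsible pure two-dimensional complexes is NP-complete, and it is NP-hard even for constructible ones.
\end{theorem}

\begin{proof}
Each triangle $oe_jt_\ell$ can be collapsed through its free edge $e_jt_\ell$. The frame then collapses onto $\gen{of_1,\dots,of_M}$ by Proposition~\ref{prop:frame}(1), and each $Y_j$ collapses onto $oe_j$. A star remains, so $\Delta_\varphi$ is collapsible. In particular $H_2(\Delta_\varphi)=0$.

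The frame and the gates $Y_j$ are shellable. We obtain $\Delta_\varphi$ from the frame by gluing on each $Y_j$ along the edge $of_j$, and then each triangle $oe_jt_\ell$ along the path $(e_j,o,t_\ell)$. So $\Delta_\varphi$ is constructible.

\smallskip
Suppose that $\varphi$ is satisfiable, and fix a satisfying assignment. Starting from the edge $or$, we shell $\Delta_\varphi$ as follows.
\begin{enumerate}
\item For each true literal $\ell$, attach $or\alpha_\ell$ along $or$, and build $L_\ell$ from $o\alpha_\ell$. Its hinge is a new vertex, because each variable has only one true literal.
\item For each $j$, choose a true literal $\ell\in C_j$. Attach $oe_jt_\ell$ along $ot_\ell$, and build $Y_j$ from $oe_j$.
\item Build $R$ from $\gen{of_1,\dots,of_M}$.
\item For each variable, with true literal $\ell$ and hinge $v_i$, attach
\[
om\alpha_\ell,\quad v_im\alpha_\ell,\quad om\alpha_{\nl},\quad v_im\alpha_{\nl},\quad or\alpha_{\nl}
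\]
in this order. The third is attached along $om$ and has the new vertex $\alpha_{\nl}$. The other four are attached along two edges. Then build $L_{\nl}$ from the path $(o,\alpha_{\nl},v_i)$.
\item Attach each remaining triangle $oe_jt_\ell$ along the edges $oe_j$ and $ot_\ell$.
\end{enumerate}

\smallskip
Conversely, fix a shelling of $\Delta_\varphi$, and let $\Gamma$ be generated by the triangles that precede the last triangle of $R$. Then $\Gamma$ is shellable, so $H_1(\Gamma)=0$. By Proposition~\ref{prop:force}(1) we have $om\notin\Gamma$. Take the truth assignment given by Proposition~\ref{prop:frame}(2). We show that it satisfies every clause.

Each edge $of_j$ lies in at least two triangles of $R$, so it lies in $\Gamma$. It is created by the last triangle of $Y_j$, and therefore $Y_j\subseteq\Gamma$. No two of the gates $Y_j$ share a triangle, and every clause is listed twice. So it suffices to consider a clause $C_j$ for which $Y_j$ does not contain the first triangle of the shelling.

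Let $\tau$ be the first triangle of $Y_j$. It shares an edge with an earlier triangle, which lies outside $Y_j$. The only edges of $Y_j$ contained in triangles outside $Y_j$ are $oe_j$ and $of_j$. The edge $of_j$ is created after $\tau$, so $oe_j$ is created before $\tau$, by a triangle $oe_jt_\ell$ with $\ell\in C_j$. This triangle lies in $\Gamma$, and hence so does the edge $ot_\ell$. Since $ot_\ell$ is created by the last triangle of $L_\ell$, we get $L_\ell\subseteq\Gamma$. Thus $\ell$ is true and $C_j$ is satisfied.

\smallskip
The complex $\Delta_\varphi$ can be computed in polynomial time, and a shelling can be verified in polynomial time. This completes the proof.
\end{proof}

\section{Nonevasiveness and Vertex Decomposability}\label{sec:ne}

Adamaszek \cite{Ad} showed that the greedy algorithm does not recognize nonevasive two-dimensional complexes. He also proved NP-completeness of a variant in which the link of each removed vertex must be a point or a star with exactly $d$ leaves, for a fixed $d\ge3$. Vertex decomposability was shown to be NP-hard in \cite{GPPTW}, but for contractible complexes only in dimension at least three.

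The clause gates of Section~\ref{sec:main} must be modified here. A shelling enters a gate through an edge, whereas a nonevasive order can enter through a single vertex, such as the common base $o$. We therefore give each clause gate its own base, and arrange that its base and input have only outputs of other gates as outside neighbors.

\begin{definition}
The complex $\Delta'_\varphi$ is obtained from the vertex frame as follows. For each $1\le j\le M$, add new vertices $e_j$ and $e'_j$, and a vertex gate $Y_j$ with base $e_j$, input $e'_j$ and output $f_j$. For each pair $(j,\ell)$ with $\ell\in C_j$, add new vertices $g=g_{j\ell}$ and $h=h_{j\ell}$ together with
\begin{itemize}
\item two vertex gates $G_{j\ell}$ and $H_{j\ell}$, both with base $o$ and input $t_\ell$, whose outputs are $g$ and $h$ respectively;
\item the five triangles
\begin{equation}\label{eq:five}
ghe_j,\quad gho,\quad ge_je'_j,\quad ge_jf_j,\quad gf_jo.
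\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:ne}
The complex $\Delta'_\varphi$ is collapsible. If $\varphi$ is satisfiable, then $\Delta'_\varphi$ is vertex decomposable, and if $\Delta'_\varphi$ is nonevasive, then $\varphi$ is satisfiable. Consequently, nonevasiveness and vertex decomposability of collapsible pure two-dimensional complexes are both NP-complete.
\end{theorem}

\begin{proof}
Collapse the triangles in \eqref{eq:five}, in the order listed, through the edges $he_j$, $gh$, $ge'_j$, $ge_j$ and $gf_j$. Then collapse $G_{j\ell}$ and $H_{j\ell}$ onto $ot_\ell$. Each $Y_j$ now meets the rest of the complex only in $f_j$, and it collapses onto this vertex. The frame remains, so $\Delta'_\varphi$ is collapsible by Proposition~\ref{prop:frame}(1).

\smallskip
Suppose that $\varphi$ is satisfiable, and fix a satisfying assignment. By Proposition~\ref{prop:relations}(1), it suffices to obtain $\Delta'_\varphi$ from the edge $or$ by tree steps. When we build a gate, we will sometimes add its output over the union of the path in Definition~\ref{def:gate} and an \emph{extra tree}. The extra tree will always meet the gate in its base alone, so the union is again a tree.
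\begin{enumerate}
\item For each true literal $\ell$, add $\alpha_\ell$ over $(o,r)$, and build $L_\ell$ from $o\alpha_\ell$.
\item For each $j$, choose a true literal $\ell\in C_j$ and write $g=g_{j\ell}$ and $h=h_{j\ell}$. Build $G_{j\ell}$, and then build $H_{j\ell}$ with extra tree $(o,g)$. Add $e_j$ over $(g,h)$ and $e'_j$ over $(g,e_j)$. Build $Y_j$ from $e_je'_j$ with extra tree $(e_j,g,o)$. All five triangles in \eqref{eq:five} are now present, and so is the edge $of_j$.
\item Build $R$, taking as extra tree the union of the paths $(o,\alpha_\ell,v_i)$ over all true literals $\ell$. This adds the triangles $om\alpha_\ell$ and $v_im\alpha_\ell$ for these literals.
\item For each false literal $\ell$, with hinge $v_i$, add $\alpha_\ell$ over $(r,o,m,v_i)$. Then build $L_\ell$ from the path $(o,\alpha_\ell,v_i)$.
\item For each pair $(j,\ell)$ not used in step (2), build $G_{j\ell}$ with extra tree $(o,f_j,e_j,e'_j)$, and then $H_{j\ell}$ with extra tree $(o,g_{j\ell},e_j)$. This adds the five triangles in \eqref{eq:five}.
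\end{enumerate}
The triangles added are exactly those of $\Delta'_\varphi$.

\smallskip
Now fix a nonevasive order of $\Delta'_\varphi$, and let $\Gamma$ be the subcomplex induced on the vertices before $m$. By Proposition~\ref{prop:force}(2), applied first to $R$ and then to $Y_j$, we have $f_j\in\Gamma$ and $Y_j\subseteq\Gamma$ for every $j$. The complex $\Gamma$ is contractible and does not contain $om$, so Proposition~\ref{prop:frame}(2) gives a truth assignment.

The gates $Y_j$ are pairwise disjoint and every clause is listed twice. So it suffices to show that $C_j$ is satisfied when $Y_j$ does not contain the first vertex of the order. In that case the first vertex of $Y_j$ has a nonempty lower link, so it has an earlier neighbor outside $Y_j$. This first vertex is not $f_j$, which is the last vertex of $Y_j$. The only edges that leave $Y_j$ from a vertex other than $f_j$ are
\[
e_jg_{j\ell},\quad e_jh_{j\ell},\quad e'_jg_{j\ell}\qquad(\ell\in C_j).
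\]
Hence $g_{j\ell}$ or $h_{j\ell}$ lies in $\Gamma$ for some $\ell\in C_j$. Two more applications of Proposition~\ref{prop:force}(2) give $t_\ell\in\Gamma$ and then $L_\ell\subseteq\Gamma$. Thus $\ell$ is true and $C_j$ is satisfied.

\smallskip
By Proposition~\ref{prop:relations}(2), each of the two properties of $\Delta'_\varphi$ is equivalent to the satisfiability of $\varphi$. In dimension two, each property is certified by an ordering of the vertices, so both problems lie in NP.
\end{proof}

Theorem~\ref{thm:ne} is the case $k=0$ of the following statement. The other cases follow from Theorem~\ref{main} and Proposition~\ref{prop:relations}(3).

\begin{corollary}
For every $k\ge0$, it is NP-complete to decide whether a collapsible pure two-dimensional complex is $k$-decomposable.
\end{corollary}

For a pure two-dimensional complex with $N$ triangles, dynamic programming over sets of triangles or vertices decides shellability, vertex decomposability and nonevasiveness in time $2^{O(N)}$. Our reductions give a matching conditional lower bound.

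\begin{corollary}
Under the Exponential Time Hypothesis, none of these three properties can be decided in time $2^{o(N)}$ for collapsible pure two-dimensional complexes with $N$ triangles.
\end{corollary}

\begin{proof}
A gate with $k$ inputs has at most $4k+16$ triangles, and $n\le 3M$. So $\Delta_\varphi$ and $\Delta'_\varphi$ have $O(M)$ triangles. The hypothesis implies that satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $2^{o(M)}$ \cite{IPZ}.
\end{proof}

\section{Extendable Shellability}\label{sec:es}

Extendable shellability goes back to Danaraj and Klee \cite{DK}. It holds for matroid complexes of rank three, by a theorem of Bj\"orner and Eriksson \cite{BE}, and for shellable $d$-dimensional complexes with at most $d+3$ vertices, by a theorem of Culbertson, Dochtermann, Guralnik and Stiller \cite{CDGS}. Bolognini and Sentinelli \cite{BS} recently showed that it can fail for a skeleton of a simplex. We know of no earlier result on the complexity of recognizing it.

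Here we need a complex in which no partial shelling gets stuck when $\varphi$ is unsatisfiable. We do not use gates for this. Instead we start from the full $2$-skeleton of a simplex and add further vertices, each of which has a few places where it can first be attached.

We first restate satisfiability in terms of a graph $X$ whose vertices are divided into classes. There is a class $\{\ell,\nl\}$ for each variable and a class $\{(j,\ell):\ell\in C_j\}$ for each $j$, and the edges join $(j,\ell)$ to $\nl$. List these classes in any order, and after each of them insert a new class consisting of one isolated vertex. Call the resulting classes $V_1,\dots,V_K$, with indices read modulo $K$. Then $K\ge4$, and
\begin{itemize}
\item no edge lies within a class or joins two consecutive classes;
\item any two classes are joined by at most one edge;
\item $\varphi$ is satisfiable if and only if $X$ has an \emph{independent transversal}, that is, a choice of pairwise nonadjacent vertices $a_i\in V_i$ for $1\le i\le K$.
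\end{itemize}

\begin{definition}\label{def:es}
Let $W$ be the set consisting of the vertices of $X$, a second copy $a'$ of each vertex $a$, the edges of $X$, and one more element $z$. Put
\[
B_a=\{a,a'\}\cup\{e\in E(X): a\in e\}
\qquad\text{and}\qquad
J_i=W\setminus\bigcup_{a\in V_i}B_a .
\]
For each $i$, the set $J_i$ and the sets $B_a$ with $a\in V_i$ partition $W$. We call them the \emph{$i$-blocks}. The complex $\Sigma_\varphi$ has vertex set $W\cup\{s_1,\dots,s_K\}$, and its facets are
\begin{enumerate}
\item[(i)] all triples of elements of $W$;
\item[(ii)] $s_iuv$, where $u$ and $v$ are distinct elements of one $i$-block;
\item[(iii)] $s_is_{i+1}u$, where $u\in V_{i+1}\cup\{z\}$;
\item[(iv)] $s_is_je$ and $s_is_jb$, where $e=ab$ is an edge of $X$ with $a\in V_i$, $b\in V_j$ and $1\le i<j\le K$.
\end{enumerate}
\end{definition}

Note that $J_i$ contains $z$ and every class other than $V_i$. Note also that, for distinct $a$ and $b$, the sets $B_a$ and $B_b$ intersect if and only if $ab$ is an edge of $X$.

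Call a subcomplex $\Gamma\subseteq\Sigma_\varphi$ \emph{terminal} if it is generated by a partial shelling to which no triangle can be appended. Then $\Sigma_\varphi$ is extendably shellable if and only if it has no terminal subcomplex other than itself. A terminal subcomplex has the following two properties.
\begin{enumerate}
\item[(T1)] Every triangle of $\Sigma_\varphi$ with at least two edges in $\Gamma$ lies in $\Gamma$.
\item[(T2)] Every triangle of $\Sigma_\varphi$ with an edge in $\Gamma$ has all its vertices in $\Gamma$.
\end{enumerate}

\begin{proposition}\label{prop:terminal}
Let $\Gamma$ be terminal, and let $N_i=\{u\in W: s_iu\in\Gamma\}$.
\begin{enumerate}
\item Every pair of elements of $W$ is an edge of $\Gamma$.
\item Each $N_i$ is a nonempty union of $i$-blocks.
\item If $J_i\subseteq N_i$ for some $i$, then $\Gamma=\Sigma_\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
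Let $Q$ be the graph formed by the vertices and edges of $\Gamma$ that lie in $W$. Every triangle of $\Gamma$ meets $W$ in a nonempty clique of $Q$, and so determines a component of $Q$. We claim that two triangles with a common edge determine the same component. This is clear if the edge meets $W$. Otherwise the triangles are $s_is_ju$ and $s_is_jv$. If they have type (iii), say with $j=i+1$, then $u,v\in J_i$. If they have type (iv), then $u,v\in B_b$, in the notation of Definition~\ref{def:es}. In both cases one of $s_iuv$ and $s_juv$ is a triangle of $\Sigma_\varphi$, and (T1) gives $uv\in\Gamma$. This proves the claim. Since $\Gamma$ is strongly connected, $Q$ is connected.

The graph $Q$ has at least two vertices. Indeed, a triangle of type (i) or (ii) has at least two vertices in $W$. If instead $\Gamma$ contains an edge $s_is_j$, then (T2) applies, because this edge lies in at least two triangles of $\Sigma_\varphi$. So $Q$ has an edge. Applied to the triangles of type (i), property (T2) now shows that $Q$ contains every element of $W$, and (T1) shows that the connected graph $Q$ is complete. This proves (1).

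Each $B_a$ has at least two elements, so (1) and (T2) show that every $s_i$ lies in $\Gamma$. Thus $s_i$ lies in a triangle of $\Gamma$, and $N_i$ is nonempty. If $u\in N_i$ and $v$ is another element of the same $i$-block, then $s_iuv$ has two edges in $\Gamma$, so $v\in N_i$. This proves (2).

For (3), suppose that $J_i\subseteq N_i$, and let $U=V_{i+1}\cup\{z\}$. Then $U\subseteq N_i$. The set $U$ meets every $(i+1)$-block, so by (2) it contains an element $u$ of $N_{i+1}$. Applying (T1) to $s_is_{i+1}u$ gives $s_is_{i+1}\in\Gamma$. Applying it to the other triangles on this edge gives $U\subseteq N_{i+1}$. By (2) we conclude that $N_{i+1}=W$, and in particular $J_{i+1}\subseteq N_{i+1}$. Repeating the argument around the cycle of indices shows that $N_j=W$ for all $j$. Now every triangle of $\Sigma_\varphi$ has at least two edges in $\Gamma$, so $\Gamma=\Sigma_\varphi$.
\end{proof}

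\begin{theorem}\label{thm:es}
The complex $\Sigma_\varphi$ is shellable, and it is extendably shellable if and only if $\varphi$ is unsatisfiable. Consequently, for every $d\ge2$, extendable shellability of pure $d$-dimensional complexes is coNP-complete, and it is coNP-hard even for shellable ones.
\end{theorem}

\begin{proof}
The triangles of type (i) form the $2$-skeleton of a simplex, which is shellable. Suppose that a partial shelling contains all of them and does not contain the vertex $s_i$. For any $i$-block $B$, we can continue it by \emph{attaching $s_i$ to $B$}. To do so, add $s_i$ over a spanning tree of the complete graph on $B$, and then attach the remaining triangles $s_iuv$ with $u,v\in B$ along all three of their edges.

Shell the triangles of type (i), attach $s_1$ to $J_1$, and append triangles for as long as possible. By Proposition~\ref{prop:terminal}(3), the result is a shelling of $\Sigma_\varphi$.

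Suppose that $a_1,\dots,a_K$ is an independent transversal. Shell the triangles of type (i), attach each $s_i$ to $B_{a_i}$, and call the resulting complex $\Gamma$. It contains every vertex of $\Sigma_\varphi$ and no edge $s_is_j$. A triangle of type (ii) outside $\Gamma$ has exactly one edge in $\Gamma$. A triangle of type (iii) or (iv) has at most one, since the sets $B_{a_i}$ are pairwise disjoint. So no triangle can be appended, and $\Sigma_\varphi$ is not extendably shellable.

Conversely, suppose that $\Gamma\ne\Sigma_\varphi$ is terminal. By Proposition~\ref{prop:terminal}, each $N_i$ is disjoint from $J_i$ and contains $B_{a_i}$ for some $a_i\in V_i$. Assume that $e=a_ia_j$ is an edge of $X$, with $i<j$. Then $e\in N_i\cap N_j$, so (T1) applied to $s_is_je$ gives $s_is_j\in\Gamma$. Since $a_j\in N_j$, applying (T1) to $s_is_ja_j$ gives $a_j\in N_i$. This is impossible, because $a_j\in J_i$. So $a_1,\dots,a_K$ is an independent transversal.

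This proves coNP-hardness for $d=2$. The partial shellings of a cone are exactly the cones over the partial shellings of its base, so taking $d-2$ cones proves it for every $d$. The problem lies in coNP, since a partial shelling that omits a facet and cannot be continued can be verified in polynomial time.
\end{proof}

\section{Questions and Future Directions}\label{sec:questions}

The complex $\Delta_\varphi$ is constructible, so its vertex links are connected. By Hachimori's theorem, its second barycentric subdivision is shellable for every $\varphi$. Similarly, the barycentric subdivision of $\Delta'_\varphi$ is always nonevasive, as is that of any collapsible two-dimensional complex (see \cite[Section 5]{Ad}). The hardness therefore comes from the particular triangulations, and one may ask how simple these can be made.

Pat\'ak and Tancer \cite{PT} proved that shellability is NP-hard for two-dimensional complexes that embed in $\mathbb{R}^3$. In our complexes the link of $o$ records the whole formula and need not be planar.

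\begin{question}
Are shellability and nonevasiveness NP-hard for contractible two-dimensional complexes that embed in $\mathbb{R}^3$? Are they NP-hard for contractible two-dimensional complexes of bounded vertex degree?
\end{question}

The proof of Theorem~\ref{thm:es} relies on the complete $2$-skeleton on $W$, so $\Sigma_\varphi$ has large second homology.

\begin{question}
Is extendable shellability coNP-hard for contractible two-dimensional complexes?
\end{question}

\end{document}
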